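\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\myitparagraph}[1]{\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CMC}{\textnormal{\textsc{ConMCut}}_{\max}}
\newcommand{\VC}{\textnormal{\textsc{VertexCover}}}
\newcommand{\GapVC}{\textnormal{\textsc{GapVC}}}
\newcommand{\Del}{\textnormal{\textsc{Min2CNFDeletion}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Min-Max Connected Multicuts Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

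\begin{document}

\maketitle

\begin{abstract}
An instance of the \emph{min-max connected multicut problem} consists of an edge-weighted graph on $n$ vertices, a set of terminals, and a list of conflicting terminal pairs. The task is to split the vertices into connected parts, each having a terminal and no conflicting pair, so that the heaviest boundary of a part is as light as possible. Atalig, Chrobak, Kolman, Mathieu and Tiwary recently obtained approximation ratio $2+\epsilon$ for weighted trees and $2$ for unweighted trees.

We first show that ratio $2$ can be achieved in polynomial time on graphs of any fixed treewidth, with arbitrary weights and conflicts. With randomization the ratio drops to $2-\Omega(1/\sqrt{\log n})$. This matches the best ratio known for vertex cover, which is the special case of unweighted stars.

We then show that on planar graphs any constant ratio below $7/3$ is at least as hard to achieve as some constant ratio below $2$ for vertex cover. Given the hardness of the latter, a minor-closed class admits a $2$-approximation if and only if its treewidth is bounded.
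\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

Let $G=(V,E,\omega)$ be an edge-weighted graph on $n$ vertices, let $\Gamma\subseteq V$ be a set of \emph{terminals}, and let $\calC=(\Gamma,\calF)$ be a graph whose edges are called \emph{conflicts}. A \emph{cluster} is a set of vertices that induces a connected subgraph of $G$, meets $\Gamma$, and includes at most one end of each conflict. A \emph{connected multicut} is a partition of $V$ into clusters. Its cost is the largest total weight of the edges leaving a single cluster. We write $\CMC$ for the problem of minimizing this cost.

\myitparagraph{Trees.}
Atalig, Chrobak, Kolman, Mathieu and Tiwary~\cite{ACKMT} studied $\CMC$ on trees. They gave a $(2+\epsilon)$-approximation for general weights and a $2$-approximation for unit weights. An unweighted star already encodes $\VC$~\cite{GVY,ACKMT}, so no constant below $2$ should be expected. Their algorithm selects one cluster at a time by solving a ``local cut'' problem. It exploits the fact that each subtree left below a cluster is attached by a single edge, and so can be solved in advance.

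\myitparagraph{Other graphs.}
Beyond trees, the known results concern the multiway-cut case, in which $\calC$ is a clique. Kolman and Tiwary~\cite{KT} showed that this case is weakly NP-hard at treewidth two and has an FPTAS for every fixed treewidth. For general graphs it has an $\widetilde O(\sqrt{|\Gamma|})$-approximation~\cite{ACKT}. The dynamic program of~\cite{KT} does not extend to arbitrary conflicts, since a partial cluster may then hold any of exponentially many sets of terminals. To our knowledge, no constant ratio was known for arbitrary conflicts even at treewidth two.

\myparagraph{Our results.}
Our main theorem, proved in Section~\ref{sec:alg}, extends the approximation theorem of~\cite{ACKMT} from trees to every fixed treewidth and also lowers its ratio.

\begin{theorem}\label{thm:main}
Consider $\CMC$ on weighted graphs of treewidth at most $\tau$, with arbitrary conflict graphs.
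\begin{description}
\item{(a)} There is a deterministic $2$-approximation algorithm that uses $n^{O(\tau^3)}$ arithmetic operations, even for real weights.
\item{(b)} For an absolute constant $\kappa>0$, there is a randomized algorithm, polynomial for each fixed $\tau$, that achieves ratio $2-\kappa/\sqrt{\log n}$ with high probability.
\end{description}
\end{theorem}

Neither ratio depends on $\tau$. Up to the value of $\kappa$, part~(b) matches Karakostas' bound for $\VC$~\cite{Kar}, so a better ratio, even for stars, would improve that bound. Two cases of the theorem can also be derived from the reductions in~\cite{ACKMT}: part~(a) for trees with integer weights (in weakly polynomial time, by binary search), and part~(b) for unweighted trees.

The proof rests on a structural fact, Lemma~\ref{lem:refine}. We compute a list of polynomially many conflict-free sets such that \emph{every} cluster can be cut into smaller clusters, each with all its terminals in one set of the list, while the boundary weight grows by a factor less than $2$.

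It is natural to ask whether the restriction on treewidth can be dropped. In Section~\ref{sec:planar} we show that it cannot, even for planar graphs. Let $\GapVC_\eta$ be the problem of distinguishing, for a graph $H$ and an integer $k$, between $\vc(H)\le k$ and $\vc(H)\ge(2-\eta)k$, where $\vc(H)$ is the vertex cover number.

\begin{theorem}\label{thm:planar}
For every $\epsilon>0$ there is $\eta>0$ such that $\GapVC_\eta$ reduces in polynomial time to approximating $\CMC$ within ratio $7/3-\epsilon$ on unweighted planar graphs.
\end{theorem}

Khot and Regev~\cite{KR} proved that $\GapVC_\eta$ is NP-hard for each $\eta\in(0,1)$ under the Unique Games Conjecture. A recent preprint~\cite{OAI} gives an unconditional proof of this factor-two hardness. In Section~\ref{sec:minor} we combine the two theorems into a classification.

\begin{corollary}\label{cor:minor}
Assume that $\GapVC_\eta$ has no polynomial-time algorithm for any $\eta\in(0,1)$. Consider $\CMC$ on weighted graphs from a minor-closed class $\mathcal G$.
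\begin{description}
\item{(a)} If $\mathcal G$ omits some star, the problem is solvable exactly in polynomial time.
\item{(b)} If $\mathcal G$ contains all stars but omits some planar graph, the best constant ratio achievable in polynomial time is exactly $2$.
\item{(c)} If $\mathcal G$ contains all planar graphs, no constant ratio below $7/3$ is achievable in polynomial time.
\end{description}
\end{corollary}

We do not know whether planar graphs admit any constant ratio, or whether the exponent in Theorem~\ref{thm:main} can be made independent of $\tau$.

\myparagraph{Other related work.}
The min-max objective for multiway cuts is due to Svitkina and Tardos~\cite{ST}. Ahmadi et al.~\cite{AGKSS} studied min-max multicuts without our requirement that every vertex be connected to a terminal within its part. Kalhan, Makarychev and Zhou~\cite{KMZ} obtained ratio $2+\epsilon$ for the related cluster-wise objective in correlation clustering. Their algorithm uncrosses overlapping sets. In our setting this operation could cut vertices off from all terminals of their part.

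Two of our ingredients have precedents in other cut problems. Chekuri and Madan~\cite{CM} label the parts of a min-sum multicut by maximal independent sets of the conflict graph, when there are few such sets. Gupta, Talwar and Witmer~\cite{GTW} enumerate subsets along the root-to-leaf paths of a shallow decomposition in their algorithm for sparsest cut.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

Edge weights are positive. We put $\omega(u,v)=\omega(v,u)=\omega(uv)$ for $uv\in E$, and $\omega(u,v)=0$ for all other pairs. For a function $g$ on ordered pairs of vertices, let $g(U,W)=\sum_{u\in U,\,v\in W}g(u,v)$ and $g(U)=g(U,V\setminus U)$. The boundary weight of $U$ is $\delta(U)=\omega(U,V\setminus U)$. Functions on single vertices are extended to sets by summation. The optimum cost is denoted $\opt$.

A set of vertices is \emph{conflict-free} if it includes at most one end of each conflict. The \emph{pieces} of a set $U$ are the vertex sets of the connected components of $G[U]$. The pieces of $V$ can be solved separately, so we assume that $G$ is connected. We also assume that $\calF\ne\emptyset$, as otherwise $\{V\}$ is optimal. Hence $\delta(X)>0$ for every cluster $X$.

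\myparagraph{Separators and chains.}
Suppose that $G$ has treewidth at most $\tau$, where $\tau\ge1$. A tree decomposition of this width can be found in time $2^{O(\tau^3)}n$~\cite{Bod}. We use the following standard fact~\cite[Chapter~7]{book}. For every $R\subseteq V$ and every nonnegative function $\mu$ on $R$, one can find a set $Z\subseteq R$ of at most $\tau+1$ vertices such that each piece $R'$ of $R\setminus Z$ has $\mu(R')\le\mu(R)/2$. We call $Z$ a \emph{$\mu$-separator} of $R$.

Take such a separator of $V$ for $\mu\equiv1$, arrange it in a path, and hang from the end of this path the trees built recursively for the remaining pieces. The result is a rooted tree on $V$, the \emph{elimination tree}. Its root-to-leaf paths have at most $(\tau+1)(\log_2n+1)$ vertices, and every edge of $G$ joins a vertex to one of its ancestors. Consequently, each nonempty set $Y$ that is connected in $G$ has a \emph{top vertex}, which is an ancestor of all other vertices of $Y$. A \emph{chain} is a nonempty subset of a root-to-leaf path. There are at most $n(2n)^{\tau+1}$ chains.

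\myparagraph{Clause deletion.}
In $\Del$ we are given clauses of at most two literals, with nonnegative weights, and we seek an assignment minimizing the weight of the violated clauses. Our instances will have $n$ variables and at most $2n^2$ clauses. Throughout, $\alpha\in[1,2n^2]$ is the ratio of a polynomial-time algorithm for such instances, and
\[
\gamma=\frac1{100\alpha}.
\]

The value $\alpha=2n^2$ is easy to achieve. Find the least $m\ge0$ for which the clauses of weight above $m$ are simultaneously satisfiable, and satisfy them. This costs at most $2n^2m$, and the optimum is at least $m$. Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM} gave a randomized algorithm with $\alpha=O(\sqrt{\log n})$.\footnote{The unweighted form of their result suffices. Using the estimate $m$, weights can be capped and rounded to polynomially bounded integers at a constant-factor loss. A clause $a\vee b$ of weight $j$ is then replaced by $j$ pairs of clauses $a\vee z$ and $\neg z\vee b$, each pair with a new variable $z$.}

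%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algorithms for Bounded Treewidth}
\label{sec:alg}

This section contains the proof of Theorem~\ref{thm:main}. For a family $\calB$ of conflict-free sets, call a cluster $P$ a \emph{$\calB$-cluster} if $P\cap\Gamma\subseteq B$ for some $B\in\calB$. In Sections~\ref{sec:local} and~\ref{sec:refine} we construct a small family $\calB$ such that every cluster has a cheap partition into $\calB$-clusters. In Section~\ref{sec:mainalg} we optimize over partitions of $V$ into $\calB$-clusters.

\myitparagraph{Intuitions.}
Think of $X$ as an unknown cluster of an optimal solution. Given a few of its vertices as sources, we compute a conflict-free set $B$ around them and try to split off $X\cap B$. Three things can go wrong.

First, the bound $\delta(B)\le2\delta(X)$ by itself gives only $\delta(X\cap B)\le3\delta(X)$. We get below $2\delta(X)$ by measuring the boundaries of $X$ and $B$ against one common flow. Second, some pieces of $X\cap B$ may have no terminal. We show that adding a single chain to the sources suffices to connect any chosen vertex to a terminal. Third, the leftover pieces of $X$ are handled recursively, so their boundaries must not exceed $\delta(X)$. For this we place separators that spread out both the flow and the boundary of $X$. Connecting the separators to terminals adds sources and so increases the flow, but the process ends after five rounds.

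\subsection{Computing Local Cuts}
\label{sec:local}

We begin by extending the primal-dual algorithm of~\cite[Appendix~E]{ACKMT} from trees to directed networks with several sources. It can also be viewed as a case of the primal-dual method for submodular vertex cover~\cite{IN}.

Let $c\colon V\times V\to\mathbb R_{\ge0}$ be capacities, and let $S$ be a nonempty conflict-free set of \emph{sources}. A vector $y\in\mathbb R_{\ge0}^{\calF}$ defines the \emph{demands} $\varphi(v)=\sum_{e\in\calF:\,v\in e}y_e$, whose total is $\Phi=\varphi(V)$. We call $y$ \emph{$S$-feasible} if $\varphi(V\setminus U)\le c(U)$ for all $U\supseteq S$. The zero vector is feasible, and feasibility is preserved when $S$ grows.

Let $y$ be $S$-feasible. By the max-flow min-cut theorem there is a flow from $S$ that meets all demands outside $S$. That is, there is an antisymmetric function $f\le c$ such that
\begin{equation}\label{eq:flow}
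f(V,\{v\})=\varphi(v)\ \text{ for } v\notin S,
\qquad
f(V,\{v\})\le0\ \text{ for } v\in S.
\end{equation}
Let $r=c-f\ge0$ be the residual capacities. Summing~\eqref{eq:flow} over $V\setminus U$ gives
\begin{equation}\label{eq:cut}
c(U)=\varphi(V\setminus U)+r(U)\qquad\text{for all }U\supseteq S.
\end{equation}
Since a conflict-free set misses an end of each conflict, we also have
\begin{equation}\label{eq:half}
\varphi(U)\le\Phi/2\le\varphi(V\setminus U)\le c(U)\qquad\text{for all conflict-free }U\supseteq S.
\end{equation}

Call a set $U\supseteq S$ \emph{tight} if $c(U)=\varphi(V\setminus U)$, or equivalently $r(U)=0$. To \emph{saturate $y$ at $S$}, go through the conflicts $st$ in a fixed order, and raise each $y_{st}$ as far as $S$-feasibility allows. The increase is finite, because $S$ misses $s$ or $t$. It equals $\min\{\lambda_{\{s\}},\lambda_{\{t\}},\lambda_{\{s,t\}}/2\}$, where $\lambda_A$ is the current minimum of $r(U)$ over $S\subseteq U\subseteq V\setminus A$, or $\infty$ if there is no such $U$. Thus saturation takes $O(|\calF|)$ maximum flow computations.

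\begin{lemma}\label{lem:saturate}
After saturating $y$ at $S$, we can compute in polynomial time a tight conflict-free set $B\supseteq S$. It satisfies $c(B)\le2c(X)$ for every conflict-free $X\supseteq S$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices reachable from $S$ along arcs of positive residual capacity. Then $B$ is tight and is contained in every tight set. After a conflict $st$ is processed, some tight set misses $s$ or $t$. That set remains tight, since demands only grow and feasibility is maintained. Hence $B$ is conflict-free. By~\eqref{eq:cut} and~\eqref{eq:half}, $c(B)\le\Phi\le2c(X)$.
\end{proof}

From now on $c=\omega$ unless stated otherwise, so that $c(U)=\delta(U)$ and $f,r$ vanish on non-adjacent pairs. The next lemma will bound the boundary of $X\cap B$. Its proof expresses the cost above the dual bound as a clause deletion problem, as is done for vertex cover above a matching (see~\cite{MRSSS}). One good solution is not enough here, since it may have little in common with $X$. In that case, however, its complement is a good estimate of $X$.

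\begin{lemma}\label{lem:three}
Suppose that $y$ has been saturated at $S$, and let $\varphi,f,r$ be as above. In polynomial time we can compute three conflict-free sets $B_0,B_1,B_2\supseteq S$ with the following property. For every conflict-free $X\supseteq S$, some $B\in\{B_0,B_1,B_2\}$ satisfies
\begin{equation}\label{eq:three}
r(B)\le\delta(X)/8
\qquad\text{and}\qquad
\varphi\bigl(V\setminus(X\cap B)\bigr)+r(X)+r(B)\le(2-\gamma)\,\delta(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_0$ be the set from Lemma~\ref{lem:saturate}, so that $r(B_0)=0$.

Define the \emph{excess} of a conflict-free set $U\supseteq S$ as $\ex(U)=\delta(U)-\Phi/2$. By~\eqref{eq:cut},
\[
\ex(U)=r(U)+\sum_{st\in\calF:\ s,t\notin U}y_{st}\ \ge\ r(U).
\]
Introduce a Boolean variable $x_v$ meaning $v\in U$. Take the clause $\neg x_u\vee x_v$ with weight $r(u,v)$ for each ordered pair of adjacent vertices, and the clause $x_s\vee x_t$ with weight $y_{st}$ for each conflict. Let $W$ be their total weight. Add the \emph{hard} clauses $x_v$ for $v\in S$ and $\neg x_s\vee\neg x_t$ for $st\in\calF$, each with weight $\alpha W+1$. The assignments that satisfy the hard clauses are the conflict-free sets $U\supseteq S$, and the cost of such an assignment is $\ex(U)\le W$. So the $\alpha$-approximation returns a conflict-free set $B_1\supseteq S$ with $\ex(B_1)\le\alpha\,\ex(U)$ for all such $U$.

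Let $J=V\setminus B_1$ and fix $s_0\in S$. Obtain capacities $c'$ from $r$ by adding $\varphi(v)$ to the capacity of $(s_0,v)$ for each $v\in J$. Then
\[
c'(U)=r(U)+\varphi(J\setminus U)\qquad\text{for all }U\supseteq S.
\]
A separate application of Lemma~\ref{lem:saturate}, with capacities $c'$ and starting from the zero vector, gives a conflict-free set $B_2\supseteq S$ such that $c'(B_2)\le2c'(U)$ for all conflict-free $U\supseteq S$.

Now fix $X$ and put $d=\delta(X)$. Since $\Phi=2d-2\,\ex(X)$ and $r(X)\le\ex(X)$, the second inequality in~\eqref{eq:three} follows from
\begin{equation}\label{eq:gain}
\ex(X)+\varphi(X\cap B)-r(B)\ge\gamma d.
\end{equation}
If $\ex(X)\ge\gamma d$, we take $B=B_0$. Otherwise $\ex(X)$ and $\ex(B_1)$ are both at most $0.01d$, and hence so are $r(X)$ and $r(B_1)$. If in addition $\varphi(X\cap B_1)\ge0.02d$, we take $B=B_1$.

It remains to consider the case $\varphi(X\cap B_1)<0.02d$. By~\eqref{eq:half},
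\[
\varphi(X)\ge\Phi-d\ge0.98d
\qquad\text{and}\qquad
\varphi(J)\le\delta(B_1)=\Phi/2+\ex(B_1)\le1.01d.
\]
Therefore $\varphi(X\cap J)\ge0.96d$ and $\varphi(J\setminus X)\le0.05d$. This gives $c'(X)\le0.06d$, and so $r(B_2)\le c'(B_2)\le0.12d\le d/8$. Finally,
\[
\varphi(X\cap B_2)-r(B_2)\ \ge\ \varphi(X\cap J)-\varphi(J\setminus B_2)-r(B_2)\ =\ \varphi(X\cap J)-c'(B_2)\ \ge\ 0.84d,
\]
so $B=B_2$ satisfies~\eqref{eq:gain}.
\end{proof}

\subsection{Refining a Cluster}
\label{sec:refine}

\myparagraph{The family $\calB$.}
Consider a sequence of chains $A_1,\dots,A_\ell$ whose union $S$ is conflict-free. Start with $y=0$ and, for $i=1,\dots,\ell$, saturate the current vector $y$ at $A_1\cup\dots\cup A_i$. We call the result the \emph{vector of the sequence}. Note that extending the sequence can only increase its vector. Applying Lemma~\ref{lem:three} to $S$ and $y$ gives three sets. Let $\calB$ consist of these sets, over all such sequences with $1\le\ell\le5(\tau+1)$. The size of $\calB$ and the number of operations needed to compute it are $n^{O(\tau^2)}$.

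\begin{lemma}\label{lem:refine}
Every cluster $X$ can be partitioned into $\calB$-clusters, each with boundary weight at most $(2-\gamma)\,\delta(X)$.
\end{lemma}

The partition is needed only in the analysis, so the constructions below may depend on $X$. Fix a cluster $X$. For $A\subseteq V$, let the \emph{closure} $\cl A$ be the union of $X\cap A$ and all pieces of $X\setminus A$ that have no terminal. Equivalently, $X\setminus\cl A$ consists of the vertices that can reach a terminal within $G[X\setminus A]$. Three properties follow directly.
\begin{description}
\item[(C1)] If $A\subseteq A'$, then $\cl A\subseteq\cl{A'}$.
\item[(C2)] All terminals of $\cl A$ belong to $A$.
\item[(C3)] If $uv\in E$, $u\in\cl A$ and $v\in X\setminus\cl A$, then $u\in A$ and $v\notin A$.
\end{description}

There may be exponentially many paths from a vertex to the terminals, so we cannot guess one that lies in $X$. The next lemma lets us guess a chain instead.

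\begin{lemma}\label{lem:anchor}
For each $v\in X$ there is a chain $A_v\subseteq X$ such that $G[\cl{A_v}]$ contains a path from $v$ to a terminal.
\end{lemma}

\begin{proof}
We maintain a set $A\subseteq X$, a piece $Y$ of $X\setminus A$ that has a terminal, and a walk $Q$ from $v$ to a vertex of $Y$. The invariant is that all vertices of $A$ are ancestors of all vertices of $Y$ in the elimination tree, and all vertices of $Q$ except the last lie in $\cl A$. Initially $A=\emptyset$, $Y=X$ and $Q=(v)$.

In one step, extend $Q$ within $Y$ to a terminal, and add the top vertex of $Y$ to $A$. The new set $A$ is a chain. If $Q$ now lies in $\cl A$, we are done. Otherwise, truncate $Q$ at its first vertex $u$ outside $\cl A$. By (C1), $u\in Y$. The piece of $X\setminus A$ containing $u$ has a terminal and is a proper subset of $Y$. Taking it as the new $Y$ restores the invariant. Since $Y$ shrinks, the process ends.
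\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We use induction on $|X|$. Put $d=\delta(X)>0$ and $\theta=7d/16$.

\myitparagraph{Step 1: choosing the sources.}
We build a set $Z\subseteq X$ and a sequence of chains contained in $X$. Both are initially empty. Let $\varphi$ be the demands given by the vector of the current sequence, and for $R\subseteq X$ let
\[
\mu(R)=2\,\omega(R,V\setminus X)+\varphi(R).
\]
This is a sum of nonnegative vertex weights. While some piece $R$ of $X\setminus Z$ has $\mu(R)>2\theta$, perform the following \emph{round}. Add a $\mu$-separator of $R$ to $Z$. Then, for each vertex $v$ of this separator, append the chain $A_v$ of Lemma~\ref{lem:anchor} to the sequence, and update $\varphi$ and $\mu$. Initially $\mu(X)=2d$, so there is at least one round.

To bound the number of rounds, consider the potential
\[
\Psi=\sum_{R\text{ a piece of }X\setminus Z}\max\{0,\mu(R)-\theta\}.
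\]
With $\mu$ held fixed, adding the separator of $R$ lowers $\Psi$ by at least $\theta$. To see this, count the new pieces of measure above $\theta$. If there are none, the decrease is $\mu(R)-\theta>\theta$. If there is one, the decrease is at least $\mu(R)/2>\theta$. If there are two or more, their total contribution is at most $\mu(R)-2\theta$.

Updating $\mu$ raises $\Psi$ by at most the increase in $\varphi(X)$. Demands never decrease, and $\varphi(X)\le d$ at all times by~\eqref{eq:half}, so these increases total at most $d$. Initially $\Psi=2d-\theta$. After $j$ rounds we thus have $0\le\Psi\le3d-(j+1)\theta$. As $3d/\theta=48/7<7$, there are at most five rounds.

The final sequence therefore has at most $5(\tau+1)$ chains, and its union $S\subseteq X$ is conflict-free. So it is one of the sequences used to define $\calB$. Let $\varphi,f,r$ be the demands, flow and residual capacities computed for it, and let $B\in\calB$ be the set that Lemma~\ref{lem:three} provides for $X$.

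\myitparagraph{Step 2: splitting off $\calB$-clusters.}
We have $S\subseteq X\cap B\subseteq\cl B$. By (C3), an arc leaving $\cl B$ leaves $X$ or leaves $B$, so $r(\cl B)\le r(X)+r(B)$. Using~\eqref{eq:cut} and~\eqref{eq:three}, we obtain
\[
\delta(\cl B)=\varphi(V\setminus\cl B)+r(\cl B)\le(2-\gamma)d.
\]
Let $X'$ be the union of those pieces of $\cl B$ that have a terminal. Each of these pieces is a $\calB$-cluster by (C2). Its boundary is part of the boundary of $\cl B$, and so has weight at most $(2-\gamma)d$.

For each $v\in Z$ we have $A_v\subseteq S\subseteq B$. By (C1) and Lemma~\ref{lem:anchor}, $v$ is connected to a terminal within $\cl B$. Hence $Z\subseteq X'$, and in particular $X'\ne\emptyset$.

\myitparagraph{Step 3: the leftover pieces.}
Let $Y$ be a piece of $X\setminus X'$. We show that $Y$ is a cluster with $\delta(Y)\le d$.

Since $X'$ is a union of pieces of $\cl B$, every edge from $X'$ to $Y$ ends outside $\cl B$. There is at least one such edge, because $X$ is connected. Its end in $Y$ belongs to a piece of $X\setminus B$ that has a terminal. That piece is connected and disjoint from $X'$, so it is contained in $Y$. Thus $Y$ is a cluster. Moreover, (C3) gives $r(X',Y)\le r(B)$.

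Every edge leaving $Y$ goes to $X'$ or to $V\setminus X$. Summing~\eqref{eq:flow} over $Y$ therefore yields $f(X',Y)+f(V\setminus X,Y)\le\varphi(Y)$. As $f(V\setminus X,Y)\ge-\omega(Y,V\setminus X)$, we get
\begin{align*}
\delta(Y)&=\omega(Y,V\setminus X)+f(X',Y)+r(X',Y)\\
&\le2\,\omega(Y,V\setminus X)+\varphi(Y)+r(B)\ =\ \mu(Y)+r(B).
\end{align*}
The set $Y$ is connected and avoids $Z$, so it lies in one piece of $X\setminus Z$. Hence $\mu(Y)\le2\theta=7d/8$. By~\eqref{eq:three}, $r(B)\le d/8$, and so $\delta(Y)\le d$.

Since $|Y|<|X|$, induction partitions each $Y$ into $\calB$-clusters of boundary weight at most $(2-\gamma)d$. Together with the pieces of $X'$, these form the required partition of $X$.
\end{proof}

\subsection{Main Algorithm}
\label{sec:mainalg}

To certify that a $\calB$-cluster has no conflict, it is enough to remember one member of $\calB$. This makes dynamic programming possible. The next lemma is a labeled version of the FPTAS of Kolman and Tiwary~\cite{KT}, and we prove it in Appendix~\ref{app:dp}.

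\begin{lemma}\label{lem:dp}
Let $\calB$ be a family of conflict-free sets such that $V$ has a partition into $\calB$-clusters, and let $0<\epsilon\le1$. Using $(n|\calB|/\epsilon)^{O(\tau)}$ operations on a given tree decomposition of width $\tau$, we can find such a partition whose cost is within a factor $1+\epsilon$ of the cheapest one.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the family $\calB$ of Section~\ref{sec:refine} and apply Lemma~\ref{lem:dp} with $\epsilon=\gamma/4$. Lemma~\ref{lem:refine}, applied to each cluster of an optimal solution, shows that $V$ has a partition into $\calB$-clusters of cost at most $(2-\gamma)\opt$. The output therefore costs at most
\[
(1+\gamma/4)(2-\gamma)\,\opt\ \le\ \Bigl(2-\frac1{200\alpha}\Bigr)\opt.
\]

For part~(a), take $\alpha=2n^2$. The weights are then used only in maximum flow computations, in the threshold algorithm for $\Del$, and in Lemma~\ref{lem:dp}. With a strongly polynomial flow algorithm, the total number of operations is $n^{O(\tau^3)}$.

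For part~(b), use the algorithm of~\cite{ACMM}. Repeat each call polynomially many times and keep the best result, so that with high probability all calls achieve ratio $\alpha=O(\sqrt{\log n})$. If a result violates a hard clause, use $B_0$ in place of $B_1$, so that the members of $\calB$ are always conflict-free.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hardness for Planar Graphs}
\label{sec:planar}

We now prove Theorem~\ref{thm:planar}. Fix an integer $q\ge2$, put $\eta=1/q$, and let $(H,k)$ be an instance of $\GapVC_\eta$ with $1\le k\le|V(H)|$.

\myitparagraph{Intuitions.}
The instance $(H,k)$ is used twice. Copies of $H$ in the conflict graph give certain clusters a load that nearly doubles in the negative case. A planar formula for the same question ensures that, in the negative case, some cluster must also take on extra load.

\medskip
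We use the following theorem of de Berg and Khosravi~\cite{dBK}. Satisfiability is NP-complete for formulas whose clauses have at most three literals, all positive or all negative, even when a crossing-free drawing of the following kind is given. The variables are disjoint segments of a horizontal line, the positive clauses lie above the line, the negative clauses lie below it, and each clause is joined to its variables by vertical legs. Since deciding whether $\vc(H)\le k$ is in NP, we can compute in polynomial time such a formula $\psi$, with its drawing, that is satisfiable if and only if $\vc(H)\le k$.

\myparagraph{Hubs and clients.}
Some terminals are designated as \emph{hubs}, and every two hubs conflict. To give a hub \emph{preload} $p$, we attach to it one \emph{leaf} for each vertex of $H$, by an edge of weight $p/k$. These leaves are terminals, and they conflict with one another according to the edges of $H$. There are no other terminals or conflicts.

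A \emph{client of size $b$} is a non-terminal joined by edges of weight $b/q$ to $q$ new hubs, called its \emph{guards}. Each guard has preload $1-\eta$. Pendant terminals are used in a similar way in~\cite{ST,KT}.

\myparagraph{The graph.}
We represent each variable by two parallel routes, as van~'t~Hof, Paulusma and Woeginger~\cite{HPW} do for disjoint connected subgraphs. Let $x_1,\dots,x_m$ be the variables of $\psi$ from left to right. Create \emph{junctions} $a_0,\dots,a_m$. Join $a_{i-1}$ to $a_i$ by an upper path for the literal $x_i$ and a lower path for $\neg x_i$, called their \emph{routes}. A route has one inner vertex for each occurrence of its literal, in the order of the drawing, or a single inner vertex if the literal does not occur. For each clause, create a vertex adjacent to the inner vertices that represent its literals.

Place four copies of this plane graph side by side, and identify the last junction of each of the first three copies with the first junction of the next. Then proceed as follows.
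\begin{itemize}
\item Make the leftmost junction $o$ a client of size $1$, and the rightmost junction $z$ a hub with no leaves.
\item Make each clause vertex a client of size $1/3$.
\item Attach to each inner vertex of each route a new hub with preload $2/3$, called its \emph{server}.
\end{itemize}
The route edges, clause-to-route edges and server-to-route edges are called \emph{wires}. They have equal weights that sum to $\eta$. Guards, servers and leaves form pendant trees, so the resulting graph is planar.

\begin{lemma}\label{lem:yes}
If $\vc(H)\le k$, then $\opt\le1+\eta$.
\end{lemma}

\begin{proof}
At each hub with preload $p$, make singleton clusters of the leaves in a minimum vertex cover, and keep the other leaves with the hub. This contributes at most $p$ to the boundary of the hub's cluster. Each singleton has boundary weight at most $1$.

Fix an assignment satisfying $\psi$, and use it in all four copies. The cluster of $z$ consists of all junctions and all routes of false literals. Each inner vertex of another route joins its server. Each clause vertex joins the cluster of one neighbor that represents a true literal. Every server then receives at most one client. Ignoring wires, the boundary weight is $1$ for the cluster of $z$, at most $2/3+1/3$ for a server, and at most $(1-\eta)+1/q=1$ for a guard. The wires add at most $\eta$.
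\end{proof}

\begin{lemma}\label{lem:no}
If $\vc(H)\ge(2-\eta)k$, then $\opt\ge K$, where $K=(7/3-\eta)(1-\eta)$.
\end{lemma}

\begin{proof}
Suppose that some connected multicut costs less than $K$. Every cluster other than a single leaf contains exactly one hub. The leaves separated from a hub with preload $p$ form a vertex cover of $H$, so they contribute at least $(2-\eta)p$ to the boundary of its cluster.

If a client of size $b\ge1/3$ shared a cluster with one of its guards, it would be separated from the other $q-1$ guards. That cluster would have boundary weight at least $(2-\eta)(1-\eta)+b(1-\eta)\ge K$. So each client is separated from all its guards, and contributes its full size to the boundary of its cluster. A guard can be reached only through its own client, so the hub of this cluster is $z$ or a server.

Let $P$ be the cluster of $o$. It contains no server, as $1+\frac23(2-\eta)\ge K$. Hence $z\in P$. Also, $P$ contains at most three clause vertices, as $1+4/3\ge K$. Choose a copy of the formula that has no clause vertex in $P$. A simple path from $o$ to $z$ within $P$ traverses exactly one route of each variable in this copy. Declare the literals of the traversed routes false, and their negations true.

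Each clause vertex of this copy lies in a cluster other than $P$, and that cluster must contain one of its neighbors. This neighbor is not a guard, so it is an inner vertex of a route. It is not in $P$, so its literal is true. Thus $\psi$ is satisfiable, which contradicts $\vc(H)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Choose $q$ so large that $K/(1+\eta)>7/3-\epsilon$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a $(7/3-\epsilon)$-approximation distinguishes the two cases of $\GapVC_\eta$.

It remains to remove the weights. They are at most $1$ and have a polynomially bounded common denominator, so we can scale them to polynomially bounded integers. As in~\cite{KT}, replace each edge of weight $j$ by $j$ paths of length two through new non-terminals. This preserves planarity. In a connected multicut, each new vertex shares a cluster with one of its two neighbors. If the neighbors are in the same cluster, the path contributes to no boundary. Otherwise it contributes $1$ to the boundary of each of their clusters. So connected multicuts of the two graphs correspond to each other with equal costs.
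\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minor-Closed Classes}
\label{sec:minor}

Robertson and Seymour~\cite{RS} proved that a minor-closed class has bounded treewidth if and only if it omits some planar graph.

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Part~(c) follows from Theorem~\ref{thm:planar}, and the upper bound in part~(b) follows from Theorem~\ref{thm:main}. The lower bound in~(b) is the known one~\cite{GVY,ACKMT}: if the leaves of an unweighted star are the terminals and the conflict graph is $H$, then $\opt=\vc(H)$.

For part~(a), suppose that $\mathcal G$ omits $K_{1,j}$. Then its treewidth is bounded. A connected set $X$ in a graph of $\mathcal G$ has fewer than $j$ neighbors outside $X$, and it is one of the pieces left by deleting them. So we can list all clusters in time $n^{O(j)}$.

Given a bound $L$, we try to assign to each vertex $v$ a cluster $P_v\ni v$ with $\delta(P_v)\le L$. For each edge $uv$ we require that $P_u=P_v$ whenever $v\in P_u$ or $u\in P_v$. As clusters are connected, all vertices of $P_v$ then receive $P_v$. These assignments therefore correspond exactly to the connected multicuts of cost at most $L$. This is a binary constraint satisfaction problem with polynomial domains and a constraint graph of bounded treewidth, so it is solvable in polynomial time~\cite{Fre}. Trying $L=\delta(X)$ for every cluster $X$ gives the optimum.
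\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Dynamic Programming with Labels}
\label{app:dp}

Here we prove Lemma~\ref{lem:dp}.

\myparagraph{Algorithm for integer weights.}
Suppose that the weights are integers. Given an integer $L\ge1$, we decide whether $V$ has a partition into $\calB$-clusters of cost at most $L$. Convert the tree decomposition into a nice one, with empty root and leaf bags, in which each edge is introduced exactly once~\cite[Chapter~7]{book}. For a node $x$, let $G_x$ consist of the vertices and edges introduced in the subtree of $x$.

A \emph{partial solution} at $x$ is a partition of the vertices of $G_x$ into \emph{classes}. Each class has a \emph{label} $B\in\calB$ that contains its terminals, and the following conditions hold.
\begin{description}
\item{(i)} The \emph{load} of each class, meaning the weight of the edges of $G_x$ that leave it, is at most $L$.
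\item{(ii)} A class disjoint from the bag of $x$ is connected in $G_x$ and has a terminal.
\item{(iii)} If a class meets the bag, then so does each of its connected components in $G_x$.
\end{description}
At the root, the partial solutions are exactly the desired partitions, with labels attached.

The \emph{state} of a partial solution records the partition of the bag into classes, and its refinement into \emph{blocks} given by the connected components of the classes. For each class meeting the bag, it also records the label, the load, and a flag telling whether the class has a terminal. There are $(n|\calB|L)^{O(\tau)}$ states. A leaf has only the empty state. The attainable states of the other nodes are computed by the rules below, discarding states with a load above $L$.
\begin{description}
\item[Introduce a vertex $v$.] Add the block $\{v\}$ to a class meeting the bag, or to a new class with any label, load $0$ and flag unset. If $v$ is a terminal, require that it belong to the label, and set the flag.
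\item[Introduce an edge $uv$.] If $u$ and $v$ are in the same class, merge their blocks. Otherwise add $\omega(uv)$ to the loads of both classes.
\item[Forget a vertex $v$.] Require either that the block of $v$ has another vertex, or that $v$ is the only bag vertex of its class and the flag is set. Then remove $v$.
\item[Join.] Combine two states that agree on classes and labels. Add the loads, take the disjunction of the flags, and merge intersecting blocks.
\end{description}
Each rule turns partial solutions at the children into a partial solution at $x$. Conversely, a partial solution at $x$ restricts to partial solutions at the children, from which it arises by the corresponding rule. Hence the tables are correct, and backtracking produces a partition. The running time is $(n|\calB|L)^{O(\tau)}$.

\myparagraph{Extension to real weights.}
Let $C$ be the cost of a cheapest partition into $\calB$-clusters, and let $m$ be the largest weight of an edge that it cuts. Then $m\le C\le|E|m$. We try each edge weight as the value of $m$ and return the cheapest partition found. Put
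\[
\sigma=\frac{\epsilon m}{|E|},\qquad
\Lambda=\bigl\lceil|E|^2/\epsilon\bigr\rceil+|E|,\qquad
\omega'(e)=\min\bigl\{\lceil\omega(e)/\sigma\rceil,\ \Lambda+1\bigr\}.
\]
Each value $\omega'(e)$ can be found with $O(\Lambda)$ additions and comparisons. Run the dynamic program with weights $\omega'$ for $L=1,\dots,\Lambda$, and stop at the first success.

For the correct $m$, the cheapest partition has $\omega'$-cost at most $C/\sigma+|E|\le\Lambda$. So we find a partition of $\omega'$-cost at most $C/\sigma+|E|$. It cuts no edge with $\omega'(e)=\Lambda+1$, and all other edges satisfy $\omega(e)\le\sigma\,\omega'(e)$. Its true cost is therefore at most $C+\sigma|E|=C+\epsilon m\le(1+\epsilon)C$. This proves Lemma~\ref{lem:dp}.

\end{document}
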